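\documentclass[amssymb,amsmath,aps,prd,nofootinbib,notitlepage]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The largest baryon asymmetry from gravitational baryogenesis in running vacuum models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A running vacuum makes gravitational baryogenesis possible in a universe filled with conformal matter. We determine how large the resulting asymmetry can be when the running law is arbitrary, subject to the second law of thermodynamics. Heating, washout and entropy dilution are treated together, in linear response, for any charge-violating rate $\Gamma\propto T^p$ with $p>2$. The sharp bound and the optimal running law both follow from one first-order differential equation, and the bound stays finite however high the inflationary scale is. For a dimension-five operator we fix its value to within one percent. With Standard Model parameters, the observed asymmetry can then be obtained if the cutoff is below $1.47\times10^{11}\,{\rm GeV}\,(T_D/10^{13}\,{\rm GeV})^{5/2}$, where $T_D$ is the decoupling temperature, and it cannot be obtained if the cutoff is higher. We also show that the usual $H^4$ model reaches more than $90\%$ of the bound at a suitable inflationary scale.
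\end{abstract}
\maketitle

\section{Introduction}

The energy density of the vacuum governs the present expansion of the universe, and its smallness remains unexplained \cite{Weinberg}. One long-standing proposal is that it has decayed from a much larger value \cite{Freese}. In the running vacuum models (RVMs) the vacuum keeps the equation of state $p_\Lambda=-\rho_\Lambda$, while $\Lambda$ becomes a function of the Hubble rate. Such models connect an early de Sitter stage to the radiation era and produce the entropy of the radiation on the way \cite{LBS,Perico,Thermo}. Observations restrict $\Lambda(H)$ at small $H$, but its form in the early universe is largely unknown.

The excess of matter over antimatter, $n_B/s\simeq8.7\times10^{-11}$ \cite{Planck}, may carry information on that epoch. In gravitational baryogenesis \cite{GB}, a variant of spontaneous baryogenesis \cite{CK}, the time derivative of the Ricci scalar acts as a chemical potential. For conformal matter and constant $\Lambda$ it vanishes. Oikonomou, Pan and Nunes \cite{OPN} observed that it does not vanish if the vacuum runs, and they estimated the asymmetry for two RVMs. Lima and Singleton \cite{LS} included the inflationary term of the running, with a direct coupling to $\partial_\mu\Lambda$, and noted that the second law fixes the sign of $\dot\Lambda$. Both works evaluate the equilibrium asymmetry at a decoupling temperature. A different mechanism in running vacuum cosmology, based on anomalies, was proposed in \cite{BMS}.

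Kinetic equations for curvature-induced asymmetries have since been solved on various specified backgrounds \cite{MS,MSX,Mandel1}. The closest result to ours is due to Mandel \cite{Mandel2}, who found the entropy history that maximizes the asymmetry for a bias proportional to the entropy production rate. There the total entropy increase is given, its rate is capped, and the reaction history is held fixed. As that paper points out, the bound is only conditional when the entropy release heats the plasma, because the reaction history then changes too. This is always the situation for a running vacuum. The same function $\Lambda(H)$ sets the chemical potential, the temperature, the reaction rate, the expansion rate and the dilution.

In this work we solve the coupled problem over all running laws. We find the least upper bound on the final asymmetry, construct the law which approaches it, and show that every smaller positive value occurs. This turns the model-by-model estimates of \cite{OPN,LS} into a criterion for the whole class. The bound is finite even when neither the initial vacuum energy nor its decay rate is limited. The decoupling formula of \cite{OPN,LS} has no such bound, since $|\dot\Lambda|$ at one temperature can be made as large as one likes.

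The plan of the paper is the following. Section \ref{sec:models} contains the field equations and the class of models. In Section \ref{sec:main} we derive the bound, evaluate it for a dimension-five operator, and compare it with the two RVMs of \cite{OPN}. We close with the conclusions and the limits of the analysis.

\section{Dynamical vacuum and its thermal history}
\label{sec:models}

We take a spatially flat Friedmann-Lema\^{\i}tre-Robertson-Walker universe with a constant reduced Planck mass $M_P=2.435\times10^{18}$ GeV. It contains vacuum energy $M_P^2\Lambda$ and conformal matter. As in \cite{OPN,LS}, the vacuum decays adiabatically \cite{Lima}, so that $\rho=\pi^2g_*T^4/30$ and $s=4\rho/(3T)$, with constant $g_*$. The Einstein equations are
\be\label{EFE}
3H^2=\frac{\rho}{M_P^2}+\Lambda,\qquad \dot H=-\frac{2\rho}{3M_P^2}.
\ee
They give $R=6(\dot H+2H^2)=4\Lambda$. In terms of the comoving entropy $S=a^3s$, the continuity equation reads
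\be\label{cont}
-M_P^2\dot\Lambda=Ts\,\sigma,\qquad \sigma\equiv\frac{\dot S}{S}=3\Bigl(H+\frac{\dot T}{T}\Bigr).
\ee
The second law for the plasma, $\sigma\ge0$, is therefore equivalent to $\dot\Lambda\le0$. We neglect the present value of $\Lambda$, and we write $\Omega=\rho/(3M_P^2H^2)$ for the radiation fraction.

We call a history \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] It starts at a time $t_i\ge-\infty$ with vanishing charge density and with $H\le H_I$.
\item[(ii)] For $t>t_i$ the temperature is positive and locally Lipschitz, and $H\to0$ at late times.
\item[(iii)] $\Lambda\ge0$ and $\sigma\ge0$.
\end{enumerate}
Both a de Sitter start and a hot start are allowed. Since $\dot H<0$, every such history can be described by a law $\Lambda(H)$. The class thus includes models originally written as $\Lambda(t)$, $\Lambda(a)$ or $\Lambda(H,\dot H)$. When we speak of a \emph{final} asymmetry we also require a radiation era, $\Omega\to1$.

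The two laws considered in \cite{OPN} take the early-time forms \cite{LBS,Perico}
\begin{align}
\text{RVM I:}\quad &\Lambda=3\beta H^2+3(1-\beta)H^2(H/H_I)^k,\label{RVM1}\\
\text{RVM II:}\quad &\Lambda=3\nu H^2,\label{RVM2}
\end{align}
with $0\le\beta,\nu<1$ and $k>0$. In Eq. (\ref{RVM1}) we have normalized $H_I$ to be the de Sitter value of $H$.

\section{Gravitational baryogenesis for an arbitrary running vacuum}
\label{sec:main}

The mechanism rests on the interaction \cite{GB}
\be\label{op}
\frac{1}{M_*^2}\int\dd^4x\sqrt{-g}\,(\partial_\mu R)J^\mu,
\ee
where $J^\mu$ is the baryon or the $B-L$ current. It induces a chemical potential $\mu=-\dot R/M_*^2$, whose overall sign is that of the coupling. Since $R=4\Lambda$, the coupling $(\partial_\mu\Lambda)J^\mu/M_\Lambda^2$ of \cite{LS} is covered by setting $M_*=2M_\Lambda$. Following \cite{GB,OPN,LS}, we neglect the effect of (\ref{op}) on the background.

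In linear response the charge density $n$ obeys
\be\label{Boltz}
\dot n+3Hn=-\Gamma\,(n-\chi T^2\mu),\qquad \Gamma\propto T^p,\quad p>2 .
\ee
The susceptibility $\chi$ is a constant, equal to $g_b/6$ in the notation of \cite{GB,OPN}. A charge-violating operator of dimension $D$ gives $p=2D-7$. We specify its strength by the temperature $T_D$ at which it would decouple in a pure radiation era,
\be
\Gamma(T_D)=H_D\equiv\frac{b\,T_D^2}{M_P},\qquad b=\pi\sqrt{g_*/90}.
\ee
Thus $T_D$ does not depend on the running law. All results below are statements about Eqs. (\ref{EFE}) and (\ref{Boltz}).

\subsection{The asymmetry in the conformal case}

By Eq. (\ref{cont}), $\mu=4Ts\sigma/(M_P^2M_*^2)$. We put
\be\label{YD}
\frac ns=Y_D\,y,\qquad Y_D=\frac{4\chi b\,T_D^5}{M_P^3M_*^2}.
\ee
Except in numerical applications, we now measure $T$ in units of $T_D$, all rates in units of $H_D$, and $n$ in units of $Y_Ds(T_D)$. The system becomes
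\be\label{sys}
\dot H=-2T^4,\qquad \dot n+(3H+T^p)\,n=\sigma T^{p+6},
\ee
with $y=n/T^3$, $\Omega=T^4/H^2$ and $\Lambda=3(H^2-T^4)$. Its solution is
\be\label{quad}
y(t)=\frac1{S(t)}\int_{t_i}^{t}T(t')^{p+3}\,e^{-\tau}\,\dd S(t'),\qquad \tau=\int_{t'}^{t}T^p\,\dd t''.
\ee
In particular $y\ge0$ for every admissible history, so an upper bound on $y$ bounds the magnitude of the asymmetry for either sign of the coupling. The late-time limit $y_f$ exists, because $T$ is bounded and tends to zero.

Equation (\ref{quad}) shows what has to be balanced. Entropy released at a high temperature creates more charge, but more of that charge is washed out. Keeping vacuum energy in reserve speeds up the expansion and reduces the washout, but the reserve dilutes the charge when it decays.

\subsection{The optimal running vacuum}
\label{sec:opt}

\subsubsection{Reduction to one equation}

The source in Eq. (\ref{sys}) contains $\dot T$, which is unbounded. We remove it by a change of variable of the type introduced by Goh for singular control problems \cite{Goh},
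\be
m=n-c\,T^{p+6},\qquad c=\frac{3}{p+6}.
\ee
Using $\sigma=3(H+\dot T/T)$, we obtain
\be\label{mdot}
\dot m=-(3H+T^p)\,m+c\,T^{p+6}\bigl[(p+3)H-T^p\bigr].
\ee
Next we define
\be
x=\frac{\Gamma}{H}=\frac{T^p}{H},\qquad K=H^{(p-2)/2},\qquad \gamma=1+\frac6p,\qquad m=cH^\gamma z .
\ee
Then $\Omega=(x/K)^{4/p}$, and $\Lambda\ge0$ means $x\le K$. With $N=\ln a$, Eq. (\ref{mdot}) is
\be\label{zN}
\frac{\dd z}{\dd N}=(2\gamma\Omega-3-x)\,z+x^\gamma(p+3-x).
\ee
To compare different histories at the same $H$, we use the time variable $u=-\frac12\ln H$, for which $\dd u=\Omega\,\dd N$. This gives
\be\label{zu}
\frac{\dd z}{\dd u}=2\gamma z-K^{4/p}\,\ell(x,z),\qquad
\ell(x,z)=x^{-4/p}\bigl[(3+x)z-x^\gamma(p+3-x)\bigr].
\ee
Here $K$ is a fixed function of $u$. The running law enters only through $x\in(0,K]$, so we are led to minimize $\ell$ over $x$.

\subsubsection{The minimum of $\ell$}

Differentiation gives
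\be\label{dl}
p\,x^{1+4/p}\,\partial_x\ell=(2p+2)\,x^\gamma(x-x_0)-A(x)\,z,
\ee
where
\be
x_0=\frac{(p+2)(p+3)}{2p+2}<p+3,\qquad A(x)=12-(p-4)x .
\ee
Let $x_1=12/(p-4)$ for $p>4$, and $x_1=\infty$ otherwise. Where $A\ne0$, the stationary points satisfy
\be\label{h}
z=h(x)\equiv\frac{(2p+2)\,x^\gamma(x-x_0)}{A(x)} .
\ee
We write $\eta=\dd\ln h/\dd\ln x$ and take $z\ge0$. Since $(2p+2)A(x_0)=-(p+6)(p^2-5p-8)$, there are three cases, separated by $p_c=(5+\sqrt{57})/2\simeq6.27$.

(a) If $p<p_c$, then $x_0<x_1$. The expression (\ref{dl}) is negative for $x<x_0$ and positive for $x\ge x_1$. Between these points $h$ increases from $0$ to $\infty$, because
\be\label{etaa}
\eta=\gamma+\frac{xA(x_0)}{(x-x_0)A(x)}>\gamma .
\ee

(b) If $p=p_c$, the expression (\ref{dl}) is $x-x_0$ times a positive factor.

(c) If $p>p_c$, then $x_1<x_0$. The expression (\ref{dl}) is negative for $x\le x_1$ and positive for $x>x_0$. Between these points $h$ decreases from $\infty$ to $0$, because
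\be\label{etac}
-\eta=\frac{x}{x_0-x}+\frac{x_1}{x-x_1}-\frac6p>2\sqrt{\frac{x_1}{x_0}}-\frac6p>0 .
\ee
The last step uses $x_1>12/p$ and $x_0<p$.

In each case $\ell$ decreases up to a single point $x=\xi(z)$ and increases beyond it. The function $\xi$ is continuously differentiable for $z\ge0$, with $\xi(0)=x_0$ and $\xi\ge\min(x_0,x_1)$. The minimum over $0<x\le K$ therefore lies at $\min\{\xi(z),K\}$. We define $\bar z$ by
\be\label{master}
\frac{\dd\bar z}{\dd u}=2\gamma\bar z-K^{4/p}\,\ell(\bar x,\bar z),\qquad
\bar x=\min\{\xi(\bar z),K\},\qquad \bar z\big|_{H=H_I}=0 .
\ee
The right-hand side is locally Lipschitz, positive at $\bar z=0$, and at most $2\gamma\bar z+{\rm const}\times K^{4/p}$. Hence the solution is unique, exists for all $0<H\le H_I$, and is positive for $H<H_I$.

\subsubsection{The upper bound}

Let $Z(u)\ge0$ be any function that satisfies
\be\label{super}
\frac{\dd Z}{\dd u}\ge2\gamma Z-K^{4/p}\,\ell(x,Z)\qquad\text{for all }0<x\le K .
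\ee
Along an admissible history put $\Delta=cH^\gamma(z-Z)$. Since $\ell$ is affine in its second argument, Eqs. (\ref{zu}) and (\ref{super}) give
\be
\dot\Delta\le-(3H+\Gamma)\,\Delta .
\ee
The positive part of $\Delta$ thus cannot grow. It vanishes initially, because $\Delta\le m\le n$ and $n\to0$ as $t\to t_i$. So $z\le Z$ at all times. Adding $cT^{p+6}\le cH^\gamma K^\gamma$ to $m$, we find
\be\label{bound}
\Omega^{3/4}\,y=\frac{n}{H^{3/2}}\le c\,H^{\gamma-3/2}\,(Z+K^\gamma).
\ee
By construction $Z=\bar z$ satisfies (\ref{super}).

\subsubsection{The optimal law obeys the second law}

The derivation of (\ref{bound}) used $\Lambda\ge0$ but not $\sigma\ge0$. To prove sharpness we must check that the history $x=\bar x$, that is, the law
\be\label{optlaw}
\bar\Lambda(H)=3H^2\bigl[1-(\bar x/K)^{4/p}\bigr],
\ee
does not destroy entropy.

We first note that $\bar x\le p+3$. This is immediate in cases (b) and (c), and also when $K\le p+3$. In case (a) with $K>p+3$, Eq. (\ref{zN}) gives $\dd\bar z/\dd N=-\gamma(p-2\Omega)\bar z<0$ at any point where $\xi(\bar z)=p+3$. Since $\xi$ is increasing and starts at $x_0$, such a point is never reached.

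Now consider an interval on which $\bar\Lambda>0$, so that $x=\xi(\bar z)$. From $T^p=xH$ we have
\be\label{sig}
\frac{p\,\sigma}{3H}=p-2\Omega+\frac{\dd\ln x}{\dd N}.
\ee
In case (b), $x$ is constant and $\sigma>0$. In the other two cases $\dd\ln x/\dd N=\eta^{-1}\,\dd\ln\bar z/\dd N$.

In case (a), Eq. (\ref{zN}) and $x\le p+3$ give $\dd\ln\bar z/\dd N\ge-\gamma(p-2\Omega)$. Together with $\eta>\gamma$, this gives $\sigma>0$.

In case (c), we insert $\bar z=h(x)$ in Eq. (\ref{zN}) and use $\Omega\le1$ and $(p+3)(p-4)<(p-2)(2p+2)$:
\be
\frac{\dd\ln\bar z}{\dd N}=2\gamma\Omega-3-x+\frac{(p+3-x)(p-4)(x-x_1)}{(2p+2)(x_0-x)}
<\frac{12}{p}-1-x+\frac{(p-2)x}{x_0-x}.
\ee
On the other hand, Eq. (\ref{etac}) and $(p-2)x_1>12$ give
\be
(p-2)|\eta|>\frac{(p-2)x}{x_0-x}+\frac{12}{x}-6+\frac{12}{p}.
\ee
The second right-hand side exceeds the first by $x+12/x-5>0$. Hence $\dd\ln x/\dd N>-(p-2)$, and again $\sigma>0$.

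We conclude that $\bar\Lambda$ is continuous, non-negative, and decreasing in time wherever it is positive. Once it vanishes it stays zero, and it has vanished by the time $K=\min(x_0,x_1)$. From then on, (\ref{bound}) with $Z=\bar z$ is an equality for this history. Its final asymmetry is
\be\label{ymax}
y_{\max}(H_I)=\lim_{H\to0}c\,H^{\gamma-3/2}\,(\bar z+K^\gamma).
\ee

\subsubsection{Sharpness and the limit of a high inflationary scale}

The history (\ref{optlaw}) begins with $m=0$ at a positive temperature. This corresponds to an instantaneous release of vacuum energy at $H=H_I$, which we now approximate by admissible histories.

On $H_I-\epsilon\le H\le H_I$, let $T^4$ be linear in $H$, vanishing at $H_I$ and joining (\ref{optlaw}) continuously. This history starts from de Sitter space, and $\sigma>0$ on the interval because $T$ rises. The first term of Eq. (\ref{mdot}) only damps $m$. The second changes it by at most
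\be
\frac c2\int_{H_I-\epsilon}^{H_I}T^{p+2}\,\bigl|(p+3)H-T^p\bigr|\,\dd H=O(\epsilon).
\ee
At the junction $y$ therefore differs from its optimal value by $O(\epsilon)$, and afterwards the difference decays at the rate $\Gamma+\sigma$. Thus $y_f\to y_{\max}$ as $\epsilon\to0$.

Smaller values are obtained by replacing $\Lambda(H)$ with $\theta^2\Lambda(H/\theta)$, where $0<\theta\le1$. This preserves admissibility. In Eq. (\ref{quad}) it multiplies $T$ by $\theta^{1/2}$ and $\tau$ by $\theta^{(p-2)/2}$, and it leaves ratios of $S$ unchanged. So $y_f$ is continuous in $\theta$ and tends to zero with it.

Finally, $y_{\max}$ is non-decreasing in $H_I$, because the admissible class grows with $H_I$. To see that it is bounded, choose $K_1$ such that $\gamma[(p+3)/K_1]^{4/p}=1$. For $K\ge K_1$ we have $2\gamma\Omega\le2$ on the optimal history, and Eq. (\ref{zN}) gives
\be
\frac{\dd\bar z}{\dd N}\le-\bar z+(p+3)^{\gamma+1}.
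\ee
Hence $\bar z\le(p+3)^{\gamma+1}$ at $K=K_1$, however large $H_I$ is. The passage from $K_1$ to $\min(x_0,x_1)$ takes a fixed interval of $u$, during which Eq. (\ref{master}) allows only bounded growth. After that $\Lambda=0$ and $y$ decreases.

We have arrived at our main result.

\emph{For every $p>2$, the final asymmetry of any admissible running vacuum satisfies}
\be\label{main}
0\le\frac ns\le y_{\max}(H_I)\,\frac{4\chi b\,T_D^5}{M_P^3M_*^2}\le C_p\,\frac{4\chi b\,T_D^5}{M_P^3M_*^2},
\qquad C_p\equiv\lim_{H_I\to\infty}y_{\max}(H_I)<\infty,
\ee
\emph{with $y_{\max}$ given by Eqs. (\ref{master}) and (\ref{ymax}). Every value $0<y_f<y_{\max}(H_I)$ is produced by an admissible law, so neither constant can be lowered.}

When the interaction is weak the bound is elementary. Let $K_I$ be the value of $K$ at $H_I$. If $K_I\le x_0$, then $\bar\Lambda$ vanishes from the start, and it is best to release all the vacuum energy at once. The release gives $y=cH_I^{(p+3)/2}$, and the subsequent washout has $\tau=K_I/(p-2)$. Therefore
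\be\label{weak}
y_{\max}=\frac{3}{p+6}\,K_I^{(p+3)/(p-2)}\,e^{-K_I/(p-2)}\qquad(K_I\le x_0).
\ee

\subsection{Dimension-five violation}
\label{sec:five}

The lowest-dimension operator of Standard Model fields that violates $B-L$ is the Weinberg operator, for which $p=3$. In this case $\gamma=3$, $K=H^{1/2}$, $u=-\ln K$, $x_0=15/4$, and the right-hand side of (\ref{bound}) is $K^3(Z+K^3)/3$. We shall prove that
\be\label{C3}
46.6<C_3<47 .
\ee
Both inequalities use the polynomial
\be
P(\varepsilon)=\sum_{j=0}^5a_j\varepsilon^j=1+\frac92\varepsilon+\frac{63}{4}\varepsilon^2+\frac{315}{8}\varepsilon^3+\frac{945}{16}\varepsilon^4+\frac{945}{32}\varepsilon^5,
\qquad a_{j+1}=\Bigl(\frac92-j\Bigr)a_j .
\ee

For the lower bound we hold $\Gamma/H=9/2$ until the vacuum energy is used up. This is the law
\be\label{simple}
\Lambda=3H^2\bigl[1-(H_c/H)^{2/3}\bigr]\quad(H\ge H_c),\qquad\Lambda=0\quad(H\le H_c),\qquad H_c=\frac{81}{4}.
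\ee
It is admissible by Eq. (\ref{sig}). With $r=1/\Omega$ and $\alpha=45/8$, Eq. (\ref{zu}) for $H\ge H_c$ becomes
\be\label{rODE}
\frac{\dd}{\dd r}\bigl(r^{9/2}e^{-\alpha r}z\bigr)=-\frac{729}{40}\,\alpha\,r^{9/2}e^{-\alpha r}.
\ee
The initial value $z=-(9/2)^3$ drops out as $H_I\to\infty$. The function $(1+\zeta)^{9/2}$ exceeds its fourth-order Taylor polynomial for $\zeta>0$, so at $H=H_c$
\be
z=\frac{729}{40}\,\alpha\int_0^\infty(1+\zeta)^{9/2}e^{-\alpha\zeta}\,\dd\zeta>\frac{729}{40}\sum_{j=0}^4a_j\alpha^{-j}>46.98 .
\ee
The remaining radiation era multiplies $y$ by $e^{-9/2}$. Hence
\be
C_3>\frac{243}{8}\Bigl(46.98+\frac{729}{8}\Bigr)e^{-9/2}>46.6 .
\ee

For the upper bound we construct a solution of (\ref{super}) that does not depend on $H_I$. The function $L(z)=\min_{x>0}\ell(x,z)$ is concave, being a minimum of affine functions. By Eq. (\ref{h}), its graph for $z\ge0$ is parametrized by
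\be
z=h(x)=\frac{2x^3(4x-15)}{12+x},\qquad L=\frac{9x^{5/3}(x^2-18)}{12+x},\qquad x\ge\frac{15}{4}.
\ee
At $x=\sqrt{18}$ we have $L=0$ and $z=z_0\equiv108(3-2\sqrt2)=18.5298\ldots$. At $x=19/4$ we have $L>32.90$ and $z=51.186\ldots$. The chord between these points gives
\be\label{chord}
\ell(x,z)\ge\lambda\,(z-z_0),\qquad\lambda=1.007,\qquad\text{for all }x>0\text{ and }z_0\le z\le51 .
\ee

For $K\ge9/2$ we take
\be
Z=z_0P(\varepsilon),\qquad\varepsilon=\frac{4}{3\lambda K^{4/3}}<0.17823 .
\ee
Since $P(0.17823)<2.5902$, we have $z_0<Z<48$, and (\ref{chord}) applies. As $\dd\varepsilon/\dd u=4\varepsilon/3$, condition (\ref{super}) then follows from the identity
\be
\varepsilon^2P'-\frac92\,\varepsilon P+P-1=\frac{945}{64}\,\varepsilon^6\ge0 .
\ee

For $K\le9/2$ we take
\be
Z=\frac{3Be^K}{K^3}-K^3,\qquad B=46.95 .
\ee
This exceeds $48$ at $K=9/2$, so $z\le Z$ carries over from the previous range. It solves Eq. (\ref{zu}) with $x=K$. It therefore satisfies (\ref{super}) provided that $x=K$ is the constrained minimum, that is, $\xi(Z)\ge K$. To check this, note that
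\be
\frac{\dd Z}{\dd K}=3K^2\bigl[Be^KK^{-6}(K-3)-1\bigr].
\ee
The first term in the bracket is non-positive for $K\le3$. For $K>3$ it increases, with logarithmic derivative $(K^2-8K+18)/[K(K-3)]$, and it is below $0.77$ at $K=9/2$. So $Z$ decreases with $K$, and $Z>48>h(9/2)=33.13\ldots$ on the whole range. This gives $\xi(Z)>9/2\ge K$, as required. The bound (\ref{bound}) now reads
\be\label{finite}
\Omega^{3/4}\,y\le46.95\,e^{K}\qquad(K\le9/2),
\ee
and $K\to0$ completes the proof of (\ref{C3}). Equation (\ref{finite}) also covers laws for which $\Omega$ does not tend to one. We see that the elementary law (\ref{simple}) comes within one percent of the best possible result.

Let us compare with observation. We take the $B-L$ current, $g_*=106.75$, and the sphaleron conversion factor $28/79$ \cite{HT}. We use $\chi=(13-8^2/11)/6=79/66$, the value for the Standard Model plasma in chemical equilibrium at zero hypercharge. Other values change the cutoffs below in proportion to $\chi^{1/2}$. Then
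\be\label{num}
\frac{n_B}{s}=5.81\,y_f\,\frac{T_D^5}{M_P^3M_*^2}.
\ee
By Eqs. (\ref{main}) and (\ref{C3}), \emph{some admissible running vacuum gives $n_B/s=8.7\times10^{-11}$ if $M_*<M_{\max}$, and none does if $M_*>M_{\max}$, where}
\be\label{Mmax}
M_{\max}=1.47\times10^{11}\ {\rm GeV}\,\Bigl(\frac{T_D}{10^{13}\ {\rm GeV}}\Bigr)^{5/2}.
\ee
Both ends of the interval (\ref{C3}) give these three digits.

A flavor-universal Weinberg operator with neutrino masses of order $0.05$ eV decouples near $10^{13}$ GeV \cite{DEMY}. The cutoff must then lie about two orders of magnitude below $T_D$, whatever the running law and the inflationary scale. Conversely, if one demands $M_*>T_D$, Eq. (\ref{Mmax}) requires $T_D>1.6\times10^{14}$ GeV.

The bound can be approached within the range of linear response. By Eq. (\ref{rODE}), starting the law (\ref{simple}) at $H_I=10H_c$ instead of infinity changes $y_f$ by less than $10^{-3}$. On that history $\sigma\le3H$, and for the observed asymmetry $\mu/T<2\times10^{-4}$ throughout.

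We can also fix $H_I$ and optimize over the strength of the operator. In physical units define $T_I$ by $H_I=bT_I^2/M_P$, so that $K_I=T_I/T_D$. We must maximize $y_{\max}/K_I^5$. For $K_I\le15/4$, Eq. (\ref{weak}) gives $K_Ie^{-K_I}/3$, which is largest at $K_I=1$. For $K_I>15/4$ the ratio is below $47(4/15)^5<1/(3e)$. The sharp bound over all running laws and all $T_D$ is therefore
\be\label{HIbound}
\frac ns\le\frac{4\chi b}{3e}\,\frac{T_I^5}{M_P^3M_*^2}.
\ee
If tensor modes have their standard vacuum amplitude, the BICEP/Keck limit of $0.036$ on the tensor-to-scalar ratio \cite{BK} restricts an initial de Sitter stage to $H_I<4.7\times10^{13}$ GeV. Equation (\ref{HIbound}) then requires $M_*<6.1\times10^{16}$ GeV.

\subsection{Running vacuum model I}

For the law (\ref{RVM1}), put $w=(H/H_I)^k$ and $q=3\beta/(1-\beta)$. Integrating $\dd N=-H\,\dd H/(2T^4)$ gives the thermal history (cf. \cite{Thermo})
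\be
T^4=(1-\beta)H^2(1-w),\qquad S\propto w^{-q/(2k)}\,(1-w)^{\frac34+\frac{3}{2k(1-\beta)}} .
\ee
Together with $\tau=\frac12\int T^{p-4}\,\dd H$, this reduces Eq. (\ref{quad}) to a quadrature for all $k$, $\beta$ and $p$.

Consider the $H^4$ model, $k=2$ and $\beta=0$, with $p=3$. In terms of $v=(H/H_I)^{1/2}$,
\be\label{H4}
y_f=6K_I^6\int_0^1v^9(1-v^4)^2\,e^{-K_IJ(v)}\,\dd v,\qquad J(v)=\int_0^v\frac{\dd\zeta}{(1-\zeta^4)^{1/4}} .
\ee
The Taylor coefficients of $J$ are non-negative and $J(1)=\pi/(2\sqrt2)$, so $J\le v+v^5/20+0.061\,v^9$. For the probability density $\frac{315}{8}v^5(1-v^4)^3$ on $(0,1)$, beta integrals give
\be
\langle v\rangle=\frac{144}{209},\qquad\langle v^5\rangle=\frac7{23}\langle v\rangle,\qquad\langle v^9\rangle=\frac{11}{27}\langle v^5\rangle,\qquad
\Bigl\langle\ln\frac{v^4}{1-v^4}\Bigr\rangle=\frac16-2\ln2 .
\ee
Thus $\langle J\rangle<0.7047$, and Jensen's inequality applied to (\ref{H4}) yields
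\be
y_f\ge\frac{4}{105}\,K_I^6\,\exp\Bigl(\frac16-0.7047\,K_I\Bigr).
\ee
At $K_I=17/2$ this exceeds $42.4$, which is more than $0.9\,C_3$. No admissible law can therefore improve on the $H^4$ model with $T_I=8.5\,T_D$ by more than $11\%$.

The same model can also give the observed asymmetry at temperatures below the cutoff. Take $H_I=4\times10^{13}$ GeV and $T_D=T_I\simeq5.3\times10^{15}$ GeV, with no faster $B-L$ violation present. From $0\le J\le J(1)$ we get $0.025<y_f<0.077$. By Eq. (\ref{num}), the required $M_*$ lies between $2.2\times10^{16}$ and $4.0\times10^{16}$ GeV. This is more than five times the highest temperature reached, $T_I/\sqrt2$.

The example given in \cite{OPN} for this model has $\beta=0.999$. That value gives $\Omega\le10^{-3}$, so there is no radiation era. It also gives $q=2997$, and for $w\ll1$ the ratio $n/s$ then falls as $T^{2997}$ after decoupling. The asymmetry of that example does not survive.

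\subsection{Running vacuum model II}

For the law (\ref{RVM2}) we have $T^4=(1-\nu)H^2$, $\sigma=3\nu H$ and $S\propto T^{-q}$, now with $q=3\nu/(1-\nu)$. We take $p=3$ and $H_I\to\infty$. Equation (\ref{quad}) gives, at temperature $T$,
\be
y(T)=q\,(1-\nu)^{(6-q)/2}\,T^q\,e^{\vartheta}\int_{\vartheta}^\infty\zeta^{5-q}e^{-\zeta}\,\dd\zeta,\qquad\vartheta=\frac{T}{\sqrt{1-\nu}} .
\ee
For $\nu\ll1$, well after decoupling and in physical units, this becomes
\be
\frac ns\simeq360\,\nu\,Y_D\,\Bigl(\frac{T}{T_D}\Bigr)^{q}.
\ee
The instantaneous-decoupling value is $3\nu Y_D$. It misses a factor $5!=120$ from the gradual freeze-out, as well as the continuing dilution known from \cite{Freese}. For $\nu\le10^{-3}$ the model still gives less than one percent of the bound (\ref{main}).

The example in \cite{OPN} uses $\nu=10^{-3}$, $T_D=2.3\times10^{12}$ GeV, $M_*=10^{12}$ GeV and $g_b\simeq1$, and it reports $n_B/s\simeq7\times10^{-11}$. We do not recover this number. These parameters give $Y_D\simeq1.0\times10^{-17}$, so the instantaneous estimate is $3\times10^{-20}$, and for $p=3$ no admissible law has a final asymmetry above $5\times10^{-16}$. We note that the hyperbolic-tangent solution for $H$ used there has $\dot H>0$, which by Eq. (\ref{EFE}) means a negative radiation density.

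\section{Conclusions}

We have determined the range of baryon asymmetries that gravitational baryogenesis can produce when a running vacuum decays into conformal matter. For every rate $\Gamma\propto T^p$ with $p>2$, the sharp bound is Eq. (\ref{main}) and the optimal law is Eq. (\ref{optlaw}). That law obeys the second law, and the bound saturates as the inflationary scale grows. For a dimension-five operator the limiting constant lies between $46.6$ and $47$. The whole class of models is then tested by the single condition (\ref{Mmax}), and the $H^4$ model is already close to the best of them.

These results hold within the kinetic description (\ref{Boltz}), with one relaxation rate and a constant susceptibility. Hierarchical neutrino masses introduce several rates, each with its own decoupling temperature. For finite $H_I$, the last part of the approach to $y_{\max}$ uses a rapid initial release of energy, which thermalization and linear response would limit in practice. Such restrictions narrow the class of histories and leave the upper bounds intact. We have not included the trace anomaly of the plasma or a running Newton constant \cite{RunG}. Nor have we included the backreaction of the operator (\ref{op}) and the stability problem associated with it \cite{AD,PFM}. The elimination of $\dot T$ in Section \ref{sec:opt} does not rely on a power-law rate, so it offers a starting point for rates with mass thresholds.

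\end{document}
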